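\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\mv}{\mathcal V}
\newcommand{\mh}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\into}{\int_{\Omega}}
\numberwithin{equation}{section}

\begin{document}

\title[Weak solutions for the Navier-Stokes-BGK system]{A short proof of global
existence of weak solutions for the Navier-Stokes-BGK system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Choi and Yun on global
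weak solutions of the BGK equation coupled by friction to the incompressible
Navier-Stokes equations. Approximate solutions are written down explicitly by
delaying the fluid velocity and the local Maxwellian in time, so that no fixed point
or continuation argument is needed. A convex velocity weight and Jensen's inequality
keep the kinetic energy from escaping to large velocities, and take the place of the
third moment estimate. A single passage to the limit then gives the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a cloud of colliding particles carried by a viscous fluid. The
particles obey the BGK equation, the fluid obeys the incompressible Navier-Stokes
equations, and the two exchange momentum by friction:
\begin{equation}\label{sys}
\begin{gathered}
\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot((u-v)f)=\M(f)-f,\\
\pa_t u+u\cdot\nabla_x u+\nabla_x p-\mu\Delta_x u=-\intr(u-v)f\,dv,
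\qquad \nabla_x\cdot u=0,
\end{gathered}
\end{equation}
with $(f,u)|_{t=0}=(f_0,u_0)$. The unknowns are the particle distribution
$f(x,v,t)\ge0$ on $\Omega:=\T^3\times\R^3$, where $\T^3=\R^3/\Z^3$, the fluid
velocity $u(x,t)$ and the pressure $p(x,t)$. The viscosity $\mu>0$ is fixed. From the
moments
\[
(\rho_f,j_f,e_f):=\intr(1,v,|v|^2)f\,dv
\]
one forms the bulk velocity, the temperature and the local Maxwellian,
\[
U_f=\frac{j_f}{\rho_f},\qquad 3T_f=\frac{e_f}{\rho_f}-|U_f|^2,\qquad
\M(f)=\frac{\rho_f}{(2\pi T_f)^{3/2}}\exp\Big(-\frac{|v-U_f|^2}{2T_f}\Big).
\]
Where $\rho_f>0$ we have $3\rho_fT_f=\int|v-U_f|^2f\,dv>0$. Where $\rho_f=0$ we set
$\M(f)=0$. In both cases
\begin{equation}\label{cancel}
\intr(1,v,|v|^2)\,\{\M(f)-f\}\,dv=0.
\end{equation}

Choi and Yun \cite{CY} showed that \eqref{sys} has global weak solutions for large
data. Our purpose is to give a simpler proof of their theorem. We are not aware of
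another proof, and our comparisons refer to the arXiv version of \cite{CY}.

\medskip
{\bf History 1: Particle-fluid systems.} Without collisions, global weak solutions
were obtained by Hamdache \cite{Ham} for a Stokes fluid, and by Boudin, Desvillettes,
Grandmont and Moussa \cite{BDGM} for a Navier-Stokes fluid on the torus. The proof in
\cite{CY} adapts the regularization of \cite{BDGM}. The regularized problem is solved
by iteration, using weighted $W^{1,\infty}$ bounds, lower bounds on the density and
temperature, and Lipschitz estimates for $\M$. The regularization is removed on a
short time interval, and the solution is then continued. Galerkin schemes closed by a
fixed point argument have been used for related models, see \cite{YY} and the recent
work \cite{DH}. Strong solutions of a Navier-Stokes-BGK system are studied in
\cite{CLY}.

\medskip
{\bf History 2: The BGK equation.} Perthame \cite{P} constructed weak solutions in the
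whole space by combining velocity averaging \cite{GLPS} with a local gain of a third
moment, and Perthame and Pulvirenti \cite{PP} established $L^\infty$ bounds for $\M$.
The compactness argument of \cite{CY} is modelled on \cite{P}. Another way to control
the tails of the energy is to propagate a convex superquadratic weight. This is
familiar for the homogeneous Boltzmann equation \cite{MW}, and Choi and Song \cite{CS}
have recently used a convex weight, chosen from the data, for a BGK equation in a
slab. Our tail estimate is of this second kind.

\subsection{Main result}
We use the following notation.
\begin{itemize}
\item $z=(x,v)$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\T^3)$.
\item $\mh$ and $\mv$ are the spaces of divergence-free fields in $L^2(\T^3)$ and
$H^1(\T^3)$.
\item $m:=\into f_0\,dz$ and
$E_0:=\frac12\into|v|^2f_0\,dz+\frac12\|u_0\|_{L^2}^2$.
\item $\gamma\in C_c^\infty(\R^3;[0,1])$ is a fixed cut-off equal to $1$ on the unit
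ball.
\end{itemize}

\begin{definition}\label{def}
A pair $(f,u)$ is a weak solution of \eqref{sys} on $[0,T]$ if
\begin{itemize}
\item[(i)] $0\le f\in L^\infty(\Omega\times(0,T))$ and
$(1+|v|^2)f\in L^\infty(0,T;L^1(\Omega))$;
\item[(ii)] $u\in L^\infty(0,T;\mh)\cap L^2(0,T;\mv)\cap C([0,T];\mv')$;
\item[(iii)] for every $\phi\in C^1_c(\Omega\times[0,T])$ vanishing at $t=T$,
\begin{multline*}
-\into f_0\phi(0)\,dz-\int_0^T\!\!\into
f\,(\pa_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi)\,dzdt\\
=\int_0^T\!\!\into(\M(f)-f)\phi\,dzdt;
\end{multline*}
\item[(iv)] for every divergence-free $\psi\in C^1(\T^3\times[0,T])$ and every
$t\in[0,T]$,
\begin{multline*}
(u(t),\psi(t))-(u_0,\psi(0))+\int_0^t\big\{(u\cdot\nabla_xu,\psi)
+\mu(\nabla_xu,\nabla_x\psi)-(u,\pa_t\psi)\big\}\,ds\\
=-\int_0^t(\rho_fu-j_f,\psi)\,ds.
\end{multline*}
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $T>0$, and assume that
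\[
0\le f_0\in L^\infty(\Omega),\qquad |v|^2f_0\in L^1(\Omega),\qquad u_0\in L^2(\T^3).
\]
Then \eqref{sys} has a weak solution on $[0,T]$ such that, for almost every
$t\in(0,T)$,
\begin{align*}
&(i)&&\|f\|_{L^\infty(\Omega\times(0,T))}\le e^{10T}\|f_0\|_{L^\infty},\\
&(ii)&&\frac12\into|v|^2f(t)\,dz+\frac12\|u(t)\|_{L^2}^2
+\int_0^t\Big(\mu\|\nabla_xu\|_{L^2}^2+\into|u-v|^2f\,dz\Big)ds\le E_0,\\
&(iii)&&\into f(t)|\ln f(t)|\,dz+\int_0^T\!\!\into\{\M(f)-f\}\ln f\,dzds
\le C_{f_0,T},\\
&(iv)&&\into f(t)|\ln f(t)|\,dz
+\int_0^T\!\!\into\{\M(f)-f\}\{\ln\M(f)-\ln f\}\,dzds\le C_{f_0,u_0,T}.
\end{align*}
The entropy integrands are understood to be zero where $\rho_f=0$.
\end{theorem}

Estimates $(i)$--$(iii)$ are those of \cite[Theorem 1.2]{CY}, where the stronger
hypothesis $e_{f_0}\in L^\infty(\T^3)$ is made. The double integral in $(iii)$ is
nonpositive, so we have added $(iv)$, which bounds the entropy dissipation itself.

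The proof rests on two points. First, we delay the fluid velocity and the Maxwellian
by a time $h$ in a Galerkin scheme. The solution is then given by explicit formulas,
starting from the unregularized $f_0$, and it satisfies the energy inequality on all
of $[0,T]$ up to a single error term, which is $O(h)$ in each fixed Galerkin
dimension. Delay is a classical device, going back to Tonelli's proof of Peano's
theorem, and it appears for fluids in \cite{CKN}. Second, for the weights
$\Psi_R(s)=s^2/(R+s)$ we have
\[
\intr\Psi_R(|v|^2)\M(f)\,dv\le4\intr\Psi_R(|v|^2)f\,dv\qquad\text{for all }R>0.
\]
Gronwall's lemma turns this into uniform smallness of the energy at large velocities,
and $\M$ then converges strongly in $L^1$. Neither a third moment nor the
Dunford-Pettis theorem is used. Entropy plays no part in the construction: $(iii)$ and
$(iv)$ are read off from the limit equation at the end.

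Section 2 proves three lemmas. Section 3 introduces the delayed system, which is
solved in Section 4 and estimated in Section 5. Theorem \ref{main} is proved in
Section 6.

\section{Preliminaries: Three lemmas}

For $R>0$, the function $\Psi_R(s)=s^2/(R+s)=s-R+R^2/(R+s)$ is convex on
$[0,\infty)$, and
\begin{equation}\label{Psi}
\tfrac12\min\{s,s^2/R\}\le\Psi_R(s)\le\min\{s,s^2/R\},\qquad
0\le\Psi_R'(s)\le\min\{1,2s/R\}.
\end{equation}
The first lemma contains all the estimates on the Maxwellian that we need. Part (a) is
classical, see \cite{PP}.

\begin{lemma}\label{max}
Let $g=g(v)$ satisfy $0\le g\le A$ and $e_g<\infty$. Then
\begin{itemize}
\item[(a)] $\M(g)\le8A$ and $\rho_g^{5/3}\le CA^{2/3}e_g$;
\item[(b)] $\intr\Psi_R(|v|^2)\M(g)\,dv\le4\intr\Psi_R(|v|^2)g\,dv$ for every $R>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\rho_g>0$. By Chebyshev's inequality, at least half of the mass of $g$
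lies in the ball $|v-U_g|^2\le6T_g$. Hence $\rho_g\le\frac{8\pi}3A(6T_g)^{3/2}$. This
gives $\M(g)\le8\sqrt{3/\pi}\,A\le 8A$ and, since $3\rho_gT_g\le e_g$, the second
bound in (a).

Put $\theta=e_g/\rho_g=|U_g|^2+3T_g$. The second moment of $\M(g)$ is $\rho_g\theta$,
and its fourth moment is $\rho_g(|U_g|^4+10|U_g|^2T_g+15T_g^2)\le2\rho_g\theta^2$. By
\eqref{Psi} and Jensen's inequality for the probability measure $g\,dv/\rho_g$,
\[
\intr\Psi_R(|v|^2)\M(g)\,dv\le\rho_g\min\Big\{\theta,\frac{2\theta^2}R\Big\}
\le4\rho_g\Psi_R(\theta)\le4\intr\Psi_R(|v|^2)g\,dv.\qedhere
\]
\end{proof}

Next comes the $L^2$ averaging lemma of DiPerna and Lions \cite{DLvm}, with the
standard proof by a shifted symbol (compare \cite{PS}).

\begin{lemma}\label{avg}
Let $F,g,G\in L^2(\Omega\times\R)$, with $G$ vector-valued, vanish for $|v|>L$ and
satisfy $\pa_tF+v\cdot\nabla_xF=g+\nabla_v\cdot G$ in distributions. Then
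\[
\Big\|\intr F\,dv\Big\|_{H^{1/4}(\T^3\times\R)}
\le C_L\big(\|F\|_{L^2}+\|g\|_{L^2}+\|G\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $(x,t)$, with dual variables $(k,\omega)$, and put
$r=|k|+|\omega|$. By Plancherel's theorem it suffices to show that, for $r\ge1$,
\begin{equation}\label{four}
\Big|\intr\hat F\,dv\Big|^2\le C_Lr^{-1/2}\intr\big(|\hat F|^2+|\hat g|^2+|\hat G|^2\big)dv.
\end{equation}
Let $\lambda=\sqrt r$ and $a(v)=(\lambda+i(\omega+k\cdot v))^{-1}$. Adding
$\lambda\hat F$ to both sides of the transformed equation and testing with $a$ gives
\[
\intr\hat F\,dv=\intr\big\{(\lambda\hat F+\hat g)a-\hat G\cdot\nabla_va\big\}dv,
\qquad|\nabla_va|=|k||a|^2\le\lambda|a|.
\]
Thus \eqref{four} follows from the Cauchy-Schwarz inequality once we know that
$\int_{|v|\le L}|a|^2dv\le C_L/(\lambda r)$. If $|\omega|\ge2L|k|$, this holds because
$|\omega+k\cdot v|\ge|\omega|/2\ge r/C_L$ for $|v|\le L$. Otherwise $|k|\ge r/C_L$, and
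integration along lines parallel to $k$ bounds the integral by
$\pi^2L^2/(\lambda|k|)$.
\end{proof}

The last lemma is the chain rule of DiPerna and Lions \cite{DL}, with their proof. It
is needed only for the entropy bounds.

\begin{lemma}\label{chain}
Let $(f,u)$ be a weak solution with $0\le f_0\in(L^1\cap L^\infty)(\Omega)$ and
$|u-v|f\in L^1(\Omega\times(0,T))$. If $\beta\in C^1([0,\infty))$ and $\beta(0)=0$,
then for almost every $t$
\[
\into\{\beta(f(t))-\beta(f_0)\}\,dz
=\int_0^t\!\!\into\big\{(\M(f)-f)\beta'(f)+3(f\beta'(f)-\beta(f))\big\}dzds.
\]
\end{lemma}

\begin{proof}
The field $b=(v,u-v)$ lies in $L^2(0,T;H^1_{loc}(\Omega))$ and has divergence $-3$.
Let $\eta_\e$ be a standard mollifier in $z$. Then $f^\e=\eta_\e\star f$ is absolutely
continuous in $t$, starts from $\eta_\e\star f_0$, and solves
\begin{gather*}
\pa_tf^\e+b\cdot\nabla_zf^\e=\eta_\e\star(\M(f)-f)+3f^\e+r_\e[f],\\
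r_\e[f](z):=\int f(z-y)\,(b(z)-b(z-y))\cdot\nabla\eta_\e(y)\,dy-3\eta_\e\star f(z).
\end{gather*}
Since $\int|y||\nabla\eta_\e|\,dy\le C$, the linear maps $r_\e$ are bounded from
$L^2_{loc}$ to $L^1_{loc}$ on $\Omega\times[0,T]$, uniformly in $\e$. For smooth $g$ we
have $r_\e[g]\to b\cdot\nabla_z g-\nabla_z\cdot(bg)-3g=0$ in $L^1_{loc}$. By density,
$r_\e[f]\to0$ in $L^1_{loc}$. Now multiply the equation by $\beta'(f^\e)\gamma(v/L)$,
integrate by parts, and let $\e\to0$ and then $L\to\infty$. As $|\beta(f)|\le Cf$, the
term containing $\nabla\gamma$ is at most $CL^{-1}\||u-v|f\|_{L^1}$.
\end{proof}

\section{Global existence for a delayed system}

Let $\mv_n$ be the space of divergence-free trigonometric polynomials of degree at
most $n$, and let $P_n$ be the $L^2$-orthogonal projection onto $\mv_n$, which is also
defined on $L^1(\T^3)$. Given $n\ge1$ and $h>0$, consider
\begin{equation}\label{app}
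\begin{gathered}
\pa_tf_n+v\cdot\nabla_xf_n+\nabla_v\cdot((w_n-v)f_n)=S_n-f_n,\\
\pa_tu_n=P_n\Big(\mu\Delta_xw_n-w_n\cdot\nabla_xw_n-\intr(w_n-v)f_n\,dv\Big),
\end{gathered}
\end{equation}
with $(f_n,u_n)|_{t=0}=(f_0,P_nu_0)$, where
\[
(w_n(t),S_n(t)):=\begin{cases}(P_nu_0,\,0),&0\le t<h,\\
\big(u_n(t-h),\,\M(f_n(t-h))\big),&t\ge h.\end{cases}
\]
The energy and its dissipation are
\[
E_n:=\frac12\into|v|^2f_n\,dz+\frac12\|u_n\|_{L^2}^2,\qquad
D_n:=\mu\|\nabla_xw_n\|_{L^2}^2+\into|w_n-v|^2f_n\,dz.
\]

\begin{proposition}\label{prop}
$(1)$ For all $n$ and $h$, the system \eqref{app} has a solution on $[0,T]$ with
$u_n\in W^{1,\infty}(0,T;\mv_n)$, $\sup_{t\le T}\into(1+|v|^2)f_n\,dz<\infty$ and
\begin{equation}\label{linf}
0\le f_n(t)\le e^{10t}\|f_0\|_{L^\infty}.
\end{equation}
The kinetic equation holds in the sense that
\begin{equation}\label{weak}
\Big[\into f_n\phi\,dz\Big]_0^t=\int_0^t\!\!\into\big\{
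f_n(\pa_t\phi+v\cdot\nabla_x\phi+(w_n-v)\cdot\nabla_v\phi)+(S_n-f_n)\phi\big\}dzds
\end{equation}
for all $t\in[0,T]$ and all $\phi\in C^1$ with
$|\phi|+|\pa_t\phi|+(1+|v|)|\nabla_z\phi|\le C(1+|v|^2)$.

\noindent$(2)$ One can choose $h=h_n\in(0,1/n]$ so that the following estimates hold.
\begin{itemize}
\item Mass, energy and delay: for all $t\in[0,T]$,
\begin{equation}\label{en}
\into f_n(t)\,dz\le m,\quad E_n(t)+\int_0^tD_n\,ds\le E_0+\frac1n,\quad
\|u_n(t)-w_n(t)\|_{L^2}\le\frac1n.
\end{equation}
\item Energy at large velocities:
\begin{equation}\label{tail}
\lim_{R\to\infty}\ \sup_{n}\sup_{0\le t\le T}\int_{\{|v|^2\ge R\}}|v|^2f_n(t)\,dz=0.
\end{equation}
\end{itemize}
\end{proposition}

The two parts are proved in the next two sections, where we drop the index $n$ from
$f_n,u_n,w_n,S_n,E_n$ and $D_n$.

\section{Proof of Proposition \ref{prop} (1): Construction of $(f_n,u_n)$}

Suppose that the solution has been constructed on $[0,lh]$ for an integer $l\ge0$.
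Then $w$ and $S$ are known on $[0,(l+1)h]$. The field $w$ is Lipschitz in time with
values in $\mv_n$. By \eqref{cancel} and Lemma \ref{max}(a), $S$ has bounded mass and
energy, and $0\le S(s)\le8e^{10s}\|f_0\|_{L^\infty}$.

Let $Z(s;t,z)=(X,V)$ solve $\dot X=V$, $\dot V=w(X,s)-V$ with $Z(t;t,z)=z$. The vector
field is globally Lipschitz with divergence $-3$. Hence $z\mapsto Z(s;t,z)$ is a
diffeomorphism with Jacobian $e^{3(t-s)}$, and $|V|\le C(1+|v|)$, where $C$ may depend
on $w$. On $[0,(l+1)h]$ we define
\begin{equation}\label{duh}
f(z,t):=e^{2t}f_0(Z(0;t,z))+\int_0^te^{2(t-s)}S(Z(s;t,z),s)\,ds.
\end{equation}
The bound \eqref{linf} follows from $e^{2t}+8\int_0^te^{2(t-s)}e^{10s}ds=e^{10t}$.
Changing variables, we get
\[
\into f(t)\phi(t)\,dz=e^{-t}\into f_0(z)\,\phi(Z(t;0,z),t)\,dz
+\int_0^te^{s-t}\into S(z,s)\,\phi(Z(t;s,z),t)\,dzds.
\]
The choice $\phi=1+|v|^2$ shows that $f$ has bounded mass and energy, and
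differentiation in $t$ gives \eqref{weak}. The right side of the second equation in
\eqref{app} is now a known bounded function of $t$ with values in $\mv_n$, and $u$ is
obtained by integrating it. Finitely many such steps cover $[0,T]$. \qed

\section{Proof of Proposition \ref{prop} (2): Uniform-in-$n$ estimates}

\noindent$\bullet$ {\bf Mass, energy and delay.} By \eqref{cancel}, for $\phi=1$ and
$\phi=|v|^2/2$,
\[
\int_0^t\!\!\into(S-f)\phi\,dzds=-\int_{(t-h)_+}^t\into f\phi\,dzds\le0.
\]
So \eqref{weak} gives the mass bound, and also
\[
\frac12\into|v|^2f(t)\,dz\le\frac12\into|v|^2f_0\,dz+\int_0^t\!\!\into(w-v)\cdot v\,f\,dzds.
\]
Pairing the fluid equation with $w\in\mv_n$, we find
\[
\frac12\frac d{dt}\|u\|_{L^2}^2=-\mu\|\nabla_xw\|_{L^2}^2-\into(w-v)\cdot w\,f\,dz
+(\pa_tu,u-w).
\]
Together these give
\begin{equation}\label{en0}
E(t)+\int_0^tD\,ds\le E_0+\int_0^t(\pa_tu,u-w)\,ds.
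\end{equation}
The function $E$ is continuous and $E(0)\le E_0$. Let $[0,t_*]$ be the largest
subinterval of $[0,T]$ starting at $0$ on which $E\le E_0+2$. On this interval,
$\|w\|_{L^2}$ and $\into(1+|v|^2)f\,dz$ are bounded in terms of $m$ and $E_0$. All
norms on $\mv_n$ are equivalent, so \eqref{app} gives $\|\pa_tu\|_{L^2}\le K_n$ there,
with a constant $K_n=K_n(\mu,m,E_0)\ge1$ that \emph{does not depend on $h$}. It follows
that $\|u-w\|_{L^2}\le hK_n$, and the last term of \eqref{en0} is at most $ThK_n^2$.
With
\[
h_n:=\frac1{n(1+T)K_n^2}
\]
we obtain \eqref{en} on $[0,t_*]$. In particular $E(t_*)\le E_0+1$, which forces
$t_*=T$.

From now on, constants are independent of $n$ and $R$. By \eqref{en}, $w$ is bounded in
$L^\infty(0,T;\mh)\cap L^2(0,T;\mv)$, and hence in $L^2(0,T;L^6(\T^3))$.

\medskip
\noindent$\bullet$ {\bf Energy at large velocities.} Take $\phi=\Psi_R(|v|^2)$ in
\eqref{weak}, and put
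\[
Y(t):=\into\Psi_R(|v|^2)f(t)\,dz,\qquad\sigma:=\intr\Psi_R'(|v|^2)f\,dv.
\]
Since $(w-v)\cdot v\le|w|^2/4$, we have
$(w-v)\cdot\nabla_v\phi\le\frac12|w|^2\Psi_R'(|v|^2)$. Using Lemma \ref{max}(b) for the
source and H\"older's inequality for the drag, we get
\[
Y(t)\le Y(0)+\frac12\int_0^t\|w\|_{L^6}^2\|\sigma\|_{L^{3/2}}\,ds+4\int_0^tY\,ds.
\]
By \eqref{Psi}, $\sigma\le\min\{\rho_f,2e_f/R\}$. Lemma \ref{max}(a) and \eqref{linf}
then give
\[
\sigma^{3/2}\le\rho_f^{5/4}(2e_f/R)^{1/4}\le CR^{-1/4}e_f,
\qquad\text{so that}\qquad\|\sigma(t)\|_{L^{3/2}}\le CR^{-1/6}.
\]
Gronwall's lemma yields
\[
Y(t)\le e^{4T}\Big(\into\Psi_R(|v|^2)f_0\,dz+CR^{-1/6}\Big).
\]
The right side tends to $0$ as $R\to\infty$, by dominated convergence. Since
$|v|^2\le2\Psi_R(|v|^2)$ for $|v|^2\ge R$, this proves \eqref{tail}. \qed

\section{Global existence of weak solutions}

We now let $n\to\infty$, passing to subsequences without changing notation.

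\subsection{Compactness of the fluid velocity}
We argue as Hopf \cite{Hopf} did. For fixed $\psi\in\mv_l$ and $n\ge l$, \eqref{app} and
\eqref{en} give
\[
\Big|\frac d{dt}(u_n,\psi)\Big|\le C_\psi\Big(1+\into|w_n-v|f_n\,dz\Big)
\le C_\psi\big(1+\sqrt{mD_n}\big),
\]
which is bounded in $L^2(0,T)$. By the Arzel\`a-Ascoli theorem and a diagonal argument,
there is a weakly continuous $u:[0,T]\to\mh$ such that $P_lu_n\to P_lu$ uniformly on
$[0,T]$ for every $l$. In particular $u\in C([0,T];\mv')$, and
$u_n(t)\rightharpoonup u(t)$ in $\mh$ for every $t$. By \eqref{en}, $P_lw_n\to P_lu$
uniformly as well, and $w_n$ is bounded in $L^2(0,T;\mv)$. Since
$\|w-P_lw\|_{L^2}\le Cl^{-1}\|\nabla_xw\|_{L^2}$ on $\mv$, we conclude that
\begin{equation}\label{wconv}
w_n\to u\quad\text{weakly in }L^2(0,T;\mv)\text{ and strongly in }L^2(\T^3\times(0,T)).
\end{equation}

\subsection{Strong convergence of the moments}
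By \eqref{linf}, $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty(\Omega\times(0,T))$. The
limit is nonnegative, satisfies estimate $(i)$, and inherits the bounds on mass and
kinetic energy. Let $\zeta(v)$ be one of $1,v_1,v_2,v_3,|v|^2$, and let
\[
\phi(v,t)=\chi(t)\gamma(v/L)\zeta(v),\qquad\chi\in C_c^\infty((0,T);[0,1]),\quad L\ge1.
\]
Then $F=\phi f_n$ satisfies the equation of Lemma \ref{avg} with
\[
g=f_n\{\pa_t\phi+(w_n-v)\cdot\nabla_v\phi\}+\phi(S_n-f_n),\qquad G=-\phi(w_n-v)f_n.
\]
These functions have a fixed compact support and are bounded in $L^2$, because $f_n$
and $S_n$ are bounded in $L^\infty$ and $w_n$ is bounded in $L^2$. By Lemma \ref{avg}
and Rellich's theorem, $\int\phi f_n\,dv\to\int\phi f\,dv$ in $L^2(\T^3\times(0,T))$.
Moreover,
\[
\int_0^T\!\!\into|\zeta-\phi|f_n\,dzdt\le C\|1-\chi\|_{L^1(0,T)}
+T\sup_{t\le T}\int_{\{|v|\ge L\}}|v|^2f_n\,dz.
\]
By \eqref{tail}, a suitable choice of $\chi$ and $L$ makes this as small as we wish,
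uniformly in $n$. The same is true with $f$ in place of $f_n$. Therefore
\begin{equation}\label{mconv}
(\rho_{f_n},j_{f_n},e_{f_n})\to(\rho_f,j_f,e_f)
\quad\text{in }L^1(\T^3\times(0,T))\text{ and almost everywhere}.
\end{equation}

\subsection{$S_n$ converges to $\M(f)$ in $L^1(\Omega\times(0,T))$}
Almost everywhere on $\{\rho_f>0\}$, \eqref{mconv} gives $U_{f_n}\to U_f$ and
$T_{f_n}\to T_f>0$, and so $\M(f_n)\to\M(f)$. On $\{\rho_f=0\}$ we have $\M(f)=0$. Thus
$(\M(f)-\M(f_n))_+\to0$ almost everywhere, and this function is dominated by $\M(f)$.
As in Scheff\'e's lemma,
\[
\|\M(f_n)-\M(f)\|_{L^1}=2\|(\M(f)-\M(f_n))_+\|_{L^1}
+\int_0^T\!\!\int_{\T^3}(\rho_{f_n}-\rho_f)\,dxdt\to0.
\]
Translations are continuous in $L^1$ and $h_n\to0$, so $S_n\to\M(f)$ in $L^1$ too.

\subsection{The equations and the energy inequality}
The convergence of $S_n$, the weak-$*$ convergence of $f_n$ and \eqref{wconv} allow us
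to pass to the limit in \eqref{weak} for compactly supported $\phi$. This gives
Definition \ref{def}(iii).

By Lemma \ref{max}(a), $\rho_{f_n}$ is bounded in $L^\infty(0,T;L^{5/3})$. Interpolation
with \eqref{mconv} shows that $\rho_{f_n}\to\rho_f$ in $L^2(0,T;L^{6/5})$. Since
$w_n\rightharpoonup u$ in $L^2(0,T;L^6)$, we have
\[
\rho_{f_n}w_n-j_{f_n}\rightharpoonup\rho_fu-j_f,\qquad
w_n\cdot\nabla_xw_n\rightharpoonup u\cdot\nabla_xu\qquad\text{in }L^1(\T^3\times(0,T)),
\]
where the second limit comes from \eqref{wconv}. Testing the fluid equation in
\eqref{app} with $\psi\in C^1([0,T];\mv_l)$ and letting $n\to\infty$, we obtain
Definition \ref{def}(iv) for such $\psi$. A general $\psi$ is the $C^1$ limit of its
Fej\'er means in $x$, which are of this form. Hence $(f,u)$ is a weak solution.

To prove $(ii)$, we take the lower limit in \eqref{en}. Along a subsequence, the kinetic
energy of the particles converges for almost every $t$, by \eqref{mconv}. The two fluid
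terms are weakly lower semicontinuous. Fatou's lemma applies to the friction term,
because
\[
0\le\intr|w_n-v|^2f_n\,dv=\rho_{f_n}|w_n|^2-2w_n\cdot j_{f_n}+e_{f_n}
\to\intr|u-v|^2f\,dv
\]
almost everywhere along a subsequence.

\subsection{Entropy estimates}
Let $A=1+e^{10T}\|f_0\|_{L^\infty}$. Distinguishing the cases $f\ge e^{-|v|^2}$ and
$f<e^{-|v|^2}$, we see that
\[
f|\ln f|\le(\ln A+|v|^2)f+e^{-|v|^2/2},
\]
and likewise for $f_0$. Hence $f_0\ln f_0\in L^1(\Omega)$, and
\begin{equation}\label{flnf}
\into f(t)|\ln f(t)|\,dz\le C_{f_0,u_0,T}\qquad\text{for almost every }t.
\end{equation}
By $(ii)$, $|u-v|f$ is integrable, so Lemma \ref{chain} applies. The choice
$\beta(s)=s$ gives $\into f(t)\,dz=m$. Next take
$\beta(s)=\int_0^s\ln(\tau+\delta)\,d\tau$, and let $\delta\downarrow0$ along a sequence.
Then
\[
\beta(s)\downarrow s\ln s-s,\qquad\beta'(s)\downarrow\ln s,\qquad
s\beta'(s)-\beta(s)=\int_0^s\frac{\tau\,d\tau}{\tau+\delta}\uparrow s.
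\]
Monotone convergence applies to each term, if we treat $\M(f)\beta'(f)$ and
$f\beta'(f)$ separately. By \eqref{flnf}, all the limits other than
$\int_0^t\!\into\M(f)\ln f$ are bounded uniformly in $t$, and so this one is bounded
too. As $\ln f\le\ln A$, it follows that $\M(f)\ln f\in L^1(\Omega\times(0,T))$. We
arrive at the identity
\begin{equation}\label{ent}
\into f(t)\ln f(t)\,dz+\int_0^t\mathcal D\,ds=\into f_0\ln f_0\,dz+3mt
\end{equation}
for almost every $t$, where $\mathcal D:=\into\{f-\M(f)\}\ln f\,dz$. Where $\rho_f>0$,
$\ln\M(f)$ is a linear combination of $1$, $v$ and $|v|^2$. Integrating first in $v$ and
using \eqref{cancel}, we get
\[
\mathcal D=\into\{\M(f)-f\}\{\ln\M(f)-\ln f\}\,dz\ge0.
\]
Estimate $(iv)$ follows from \eqref{flnf} and \eqref{ent} with $t\uparrow T$. Finally,
$f|\ln f|\le2f\ln A-f\ln f$, so \eqref{ent} and $\mathcal D\ge0$ give
\[
\into f(t)|\ln f(t)|\,dz-\int_0^T\mathcal D\,ds\le2m\ln A-\into f_0\ln f_0\,dz.
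\]
This is $(iii)$, with a constant depending only on $f_0$ and $T$. The proof of Theorem
\ref{main} is complete. \qed

\begin{remark}
On the torus, \eqref{tail} cannot be improved to a third moment bound, even under the
hypotheses of \cite{CY}. Take $u_0=0$ and $f_0=(1+|v|)^{-6}$. Then $f_n$ is independent
of $x$ and even in $v$, and $u_n=0$. By \eqref{duh}, $f_n$ and $f$ are bounded below by
$e^{2t}f_0(e^tv)$, whose third moment is infinite. The multiplier used in
\cite[Section 5]{CY} to gain this moment is not periodic in $x$. The proof above does
not rely on that step.
\end{remark}

\end{document}
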